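\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The two weight Sobolev $T1$ theorem]{The two weight Sobolev $T1$
theorem for doubling weights: a counterexample, and a short proof of a
corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a doubling measure $\mu$ on $\R^n$, let $W^s(\mu)$ be the homogeneous
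Sobolev space given by the weighted Gagliardo seminorm. Sawyer and Wick state
that the fractional vector Riesz transform $\mathbf{R}^\alpha$ is bounded from
$W^s(\sigma)$ to $W^s(\omega)$ exactly when two cube testing conditions hold,
for all $0<s<\theta$, where $\theta$ depends only on the doubling constants.
We show that this is false as stated, for every $n$ and $0\le\alpha<n$. For
the Hilbert transform it fails with $d\omega=dx$ and $d\sigma=w\,dx$,
$1\le w\le3$.

We give a short proof that the equivalence does hold for all $0<s<\theta$
\emph{with at most one exception}, and hence for all small $s$ if `small' may
depend on the measures. Under the Muckenhoupt condition, the proof applies to
every smooth fractional Calder\'on-Zygmund operator, and needs neither pivotal
conditions nor dual testing. We also characterize boundedness at every
$0<s<\theta$, including the exceptional value, by adding one condition on
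$T_\sigma^\alpha\one$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Testing on indicators of cubes characterizes the two weight $L^2$ inequality
for the Hilbert transform (\cite{LaSaShUr}, \cite{Lac}, together with a
Muckenhoupt condition) and, by the recent preprint \cite{LiShVoWi}, for the
vector Riesz transform. General smooth kernels with doubling measures are
studied in \cite{Saw} and \cite{AlSaUr}. In \cite{SaWi}, Sawyer and Wick
formulated such a theorem for Sobolev spaces of small positive order. Their
argument uses weighted Alpert wavelets, random grids, corona decompositions and
reversal of energy.

The aim of this paper is to replace that argument by a simple one. We cannot
prove the main theorem of \cite{SaWi} as it is stated, because \emph{it is
false}. However, for given measures and a given operator it can fail at only
one value of $s$, and for all other values there is an elementary proof.

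We begin with the definitions. Cubes have sides parallel to the axes, and a
nonzero locally finite positive Borel measure $\mu$ is doubling if
$|2Q|_\mu\le C_{\mathrm{doub}}|Q|_\mu$ for all cubes $Q$. For $0<s<1$ set
\begin{equation*}
\|f\|_{W^s(\mu)}^2\equiv\int_{\R^n}\int_{\R^n}
\frac{|f(x)-f(y)|^2}{|x-y|^{2s}}
\frac{d\mu(x)\,d\mu(y)}{\bigl|B\bigl(\frac{x+y}{2},\frac{|x-y|}{2}\bigr)\bigr|_\mu},
\end{equation*}
and let $W^{-s}(\mu)$ be the dual of $W^s(\mu)$ under the $L^2(\mu)$ pairing.
For $0\le\alpha<n$, a smooth $\alpha$-fractional singular integral $T^\alpha$
has a scalar or vector kernel satisfying
\begin{equation}\label{kernel}
|\nabla_x^jK(x,y)|+|\nabla_y^jK(x,y)|\le C_j|x-y|^{\alpha-n-j},\qquad j\ge0.
\end{equation}
The vector Riesz transform $\mathbf{R}^\alpha$ has kernel
$(x-y)/|x-y|^{n+1-\alpha}$, up to a constant. Write
$T_\sigma^\alpha f=T^\alpha(f\sigma)$, and let $\fN_s$, $\fT_s$ and $\fT_s^*$
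be the best constants, uniformly over truncations and cubes $I$, in
\begin{align*}
\|T_\sigma^\alpha f\|_{W^s(\omega)}&\le\fN_s\,\|f\|_{W^s(\sigma)},\\
\|T_\sigma^\alpha\one_I\|_{W^s(\omega)}&\le\fT_s\,\ell(I)^{-s}\sqrt{|I|_\sigma},\\
\|T_\omega^{\alpha,*}\one_I\|_{W^{-s}(\sigma)}&\le\fT_s^*\,\ell(I)^{s}\sqrt{|I|_\omega}.
\end{align*}
The precise conventions are in Subsection \ref{defining}. The Muckenhoupt
constant is
\begin{equation*}
A_2^\alpha\equiv\sup_Q\frac{|Q|_\sigma|Q|_\omega}{\ell(Q)^{2(n-\alpha)}}.
\end{equation*}
The pivotal conditions are the inequality
\begin{equation}\label{pivotal}
\sum_r\mathrm{P}^\alpha(Q_r,\one_Q\sigma)^2|Q_r|_\omega\le C|Q|_\sigma,
\qquad
\mathrm{P}^\alpha(Q,\mu)\equiv
\int\frac{\ell(Q)\,d\mu(y)}{(\ell(Q)+|y-c_Q|)^{n+1-\alpha}},
\end{equation}
for disjoint subcubes $Q_r$ of a cube $Q$, and the same inequality with
$\sigma$ and $\omega$ interchanged.

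Theorem 2 of \cite{SaWi} asserts the following for $0<s<\theta$, with $\theta$
depending only on the doubling constants. For $\mathbf{R}^\alpha$, the
condition $\fT_s+\fT_s^*<\infty$ implies $\fN_s<\infty$. The same holds for
any $T^\alpha$ under the Muckenhoupt and pivotal conditions. Conversely,
testing is necessary, and so is the Muckenhoupt condition for nondegenerate
homogeneous kernels. Here is the corrected statement.

\begin{theorem}[$T1$ with at most one exceptional exponent]\label{main}
Let $\sigma$ and $\omega$ be doubling measures on $\R^n$, and let $T^\alpha$ be
a smooth $\alpha$-fractional singular integral, $0\le\alpha<n$. There is
$\theta>0$, depending only on the doubling constants, such that the following
hold.
\begin{enumerate}
\item $\fN_t\lesssim\fT_s+\sqrt{A_2^\alpha}$ whenever $0<t<s<1$.
\item $\fT_s+\fT_s^*\lesssim\fN_s$ for $0<s<\theta$.
\item If $T^\alpha$ is convolution with a nonzero kernel that is homogeneous of
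degree $\alpha-n$, in particular if $T^\alpha=\mathbf{R}^\alpha$, then
$\sqrt{A_2^\alpha}\lesssim\min\{\fT_s,\fN_s\}$ for $0<s<1$.
\item Suppose that $A_2^\alpha<\infty$, or that $T^\alpha$ is as in (3). Then
for all $s\in(0,\theta)$ with at most one exception,
\begin{equation*}
\fN_s<\infty\iff\fT_s+\fT_s^*<\infty\iff\fT_s<\infty.
\end{equation*}
\end{enumerate}
\end{theorem}

If there is an exception, we can lower $\theta$ to it. So the equivalence
announced in the abstract of \cite{SaWi}, where no uniformity of $\theta$ is
claimed, is true. The uniformity claimed in the theorem itself is not.

\begin{theorem}[The exception occurs]\label{counter}
Let $n\ge1$ and $0\le\alpha<n$. There are $C_0,s_0>0$ with the following
property. For each $0<s<s_0$ there are measures $\sigma$ and $\omega$, with
doubling constants at most $C_0$, that satisfy the Muckenhoupt condition and
both pivotal conditions, and for which $\mathbf{R}^\alpha$ has
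\begin{equation*}
\fT_s+\fT_s^*<\infty\qquad\text{and}\qquad\fN_s=\infty.
\end{equation*}
If $\alpha=0$, one can take $s_0=\frac12$, $d\omega=dx$ and $d\sigma=w\,dx$
with $1\le w\le3$.
\end{theorem}

Some component of $\mathbf{R}^\alpha$ is then unbounded, so the assertion of
\cite{SaWi} for scalar kernels fails too.

To state the missing condition, fix a dyadic grid $\D$ and an integer
$\kappa\ge n+1+\frac12\log_2C_{\mathrm{doub}}$. For each truncation and for
$I,J\in\D$ put
\begin{equation*}
\rho_J(u)\equiv\inf_{\deg p<\kappa}\|\one_J(u-p)\|_{L^2(\omega)},\qquad
\nu_J\equiv\ell(J)^{-2s}\rho_J(T_\sigma^\alpha\one)^2,\qquad
\nu[I]\equiv\sum_{J\subset I}\nu_J,
\end{equation*}
where $p$ ranges over polynomials. Let $\fK_s$ be the best constant, uniformly
over truncations, in
\begin{equation}\label{tree}
\sum_{J\in\D:\ J\subset I}\frac{\nu[J]^2}{\ell(J)^{-2s}|J|_\sigma}
\le\fK_s^2\,\nu[I],\qquad I\in\D.
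\end{equation}

\begin{theorem}[$T1$ at every exponent]\label{endpoint}
In the setting of Theorem \ref{main}, for every $0<s<\theta$,
\begin{equation*}
\fN_s+\sqrt{A_2^\alpha}\approx\fT_s+\fK_s+\sqrt{A_2^\alpha}
\qquad\text{and}\qquad
\fT_s^*\lesssim\fT_s+\sqrt{A_2^\alpha}.
\end{equation*}
\end{theorem}

No result of \cite{SaWi} is used. The main points of the proofs, and their
antecedents, are as follows.

\begin{enumerate}
\item For Theorem \ref{main} we show that $T_\sigma^\alpha$ sends a dyadic step
function to a function with similar oscillation estimates, and then sum a
geometric series. None of the four tools of \cite{SaWi} listed above is needed,
and the proof is complete by the end of Section \ref{steps}. Describing
smoothness spaces by piecewise polynomial approximation is classical, see e.g.\
\cite{DePo}. That positive smoothness makes a condition on $T^*\one$
unnecessary goes back to Lemari\'e \cite{Lem}.

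\item Theorem \ref{counter} rests on the fact that multipliers of Sobolev
spaces obey capacitary conditions, which single cubes do not detect. This is
known from work of Stegenga \cite{Steg}. It underlies M.~Meyer's unweighted
$T1$ theorem for Besov spaces \cite{Mey}, which is the closest antecedent of
Theorem \ref{endpoint}. For related results on paraproducts see \cite{DiGrWi}
and \cite{FrMiSt}. We transfer this phenomenon to the weight $\sigma$.

\item For Theorem \ref{endpoint} we subtract a single paraproduct. The use of
high order cancellation to overcome the growth of a doubling measure comes from
\cite{RaSaWi} and \cite{Saw}. Condition \eqref{tree} is the tree condition of
Arcozzi, Rochberg and Sawyer \cite{ArRoSa}, a relative of that of Kerman and
Sawyer \cite{KeSa}.
\end{enumerate}

\section{Preliminaries: Sobolev spaces and doubling measures}

Cubes are half open. We write $\D_k$ for the cubes in $\D$ of side length
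$2^{-k}$, and $V_k$ for the finite linear combinations of their indicators. Let
$E_Q^\mu f$ be the $\mu$-average of $f$ on $Q$, and put
\begin{equation*}
\mathbb{E}_k^\mu f\equiv\sum_{Q\in\D_k}(E_Q^\mu f)\one_Q,\qquad
\triangle_k^\mu\equiv\mathbb{E}_k^\mu-\mathbb{E}_{k-1}^\mu.
\end{equation*}
The norm in $L^2(\mu)$ is $\|\cdot\|_\mu$, and $L_c^2(\mu)$ is the subspace of
compactly supported functions. Implied constants may depend on $n$, $\alpha$,
$\kappa$, the Sobolev exponents, the doubling constants and the kernel, but
never on the truncation.

\subsection{Decay of doubling measures near boundaries of cubes}

For $m\ge0$, let $H_m(Q)$ be the set of points of $Q$ within distance
$2^{-m}\ell(Q)$ of $\partial Q$. The next lemma is standard.

\begin{lemma}\label{halo}
There is $0<\theta\le\frac12$, depending only on $C_{\mathrm{doub}}$, such that
for every cube $Q$ and every $m^{th}$ generation dyadic subcube $J$ of $Q$,
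\begin{equation}\label{decay}
|J|_\mu+|H_m(Q)|_\mu\lesssim4^{-\theta m}|Q|_\mu.
\end{equation}
\end{lemma}

\begin{proof}
Each child of a cube carries at least the fraction $c=C_{\mathrm{doub}}^{-2}$
of its mass, and therefore at most the fraction $1-c$. Define $\theta$ by
$4^{-\theta}=1-c$. This bounds $|J|_\mu$. Let $G_m$ be the union of the
$m^{th}$ generation subcubes of $Q$ that touch $\partial Q$. For $m\ge1$ each
of them has a child that does not touch $\partial Q$, so
$|G_{m+1}|_\mu\le(1-c)|G_m|_\mu$. Finally, $H_{m+1}(Q)\subset G_m$.
\end{proof}

In particular, boundaries of cubes are null sets. The number $\theta$ in our
theorems is any number in $(0,\frac12]$ for which \eqref{decay} holds for both
$\sigma$ and $\omega$. For Lebesgue measure we may take $\theta=\frac12$.

If $f\in L_c^2(\mu)$, then $\triangle_k^\mu f\in V_k$ and
$f=\sum_k\triangle_k^\mu f$ in $L^2(\mu)$. Indeed, \eqref{decay} shows that the
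masses of the ancestors of a cube tend to infinity, so
$\|\mathbb{E}_k^\mu f\|_\mu\to0$ as $k\to-\infty$.

\subsection{Oscillations and step functions}

Let $B_j(x)\equiv\{y:|x-y|_\infty\le2^{-j}\}$, and define seminorms by
\begin{equation*}
\osc_j^\mu(u)^2\equiv\int_{\R^n}\frac{1}{|B_j(x)|_\mu}
\int_{B_j(x)}|u(x)-u(y)|^2\,d\mu(y)\,d\mu(x).
\end{equation*}
For $x\ne y$, the sum of $4^{js}/|B_j(x)|_\mu$ over those $j$ with
$y\in B_j(x)$ is comparable to its term with largest $j$. Thus doubling gives
\begin{equation}\label{norm}
\|u\|_{W^s(\mu)}^2\approx\sum_{j\in\mathbb{Z}}4^{js}\osc_j^\mu(u)^2.
\end{equation}
Since $|B_j(x)|_\mu\approx|B_j(y)|_\mu$ for $y\in B_j(x)$, Fubini's theorem
shows that
\begin{equation}\label{majorant}
|u(x)-u(y)|\le G(x)+G(y)\ \text{ for all }x\text{ and }y\in B_j(x)
\quad\Longrightarrow\quad\osc_j^\mu(u)\lesssim\|G\|_\mu.
\end{equation}
Also, by doubling and the definition of the norm, every cube $Q$ satisfies
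\begin{equation}\label{poincare}
\frac{1}{|Q|_\mu}\int_Q\int_Q|u(x)-u(y)|^2\,d\mu(x)\,d\mu(y)
\lesssim\ell(Q)^{2s}\|u\|_{W^s(\mu)}^2.
\end{equation}
Below, `Young's inequality' means $\ell^1*\ell^2\subset\ell^2$ on $\mathbb{Z}$.

\begin{lemma}\label{equiv}
For $0<s<1$ and $f\in L^2_{\mathrm{loc}}(\mu)$,
\begin{equation}\label{analysis}
\sum_k4^{ks}\|\triangle_k^\mu f\|_\mu^2\lesssim\|f\|_{W^s(\mu)}^2.
\end{equation}
If $0<s<\theta$ and $f=\sum_kg_k$ in $L^2(\mu)$ with $g_k\in V_k$, then
\begin{equation}\label{synthesis}
\|f\|_{W^s(\mu)}^2\lesssim\sum_k4^{ks}\|g_k\|_\mu^2.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in Q\in\D_j$, then $Q\subset B_j(x)\subset3Q$. So orthogonality and
Jensen's inequality give
\begin{equation}\label{jackson}
\|\triangle_{j+1}^\mu f\|_\mu\le\|f-\mathbb{E}_j^\mu f\|_\mu
\lesssim\osc_j^\mu(f),
\end{equation}
and \eqref{analysis} follows from \eqref{norm}. Now let $g\in V_k$. In
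\eqref{majorant} we can always take $G=|g|$. If $j\ge k$ we can take
$G=|g|\sum_{I\in\D_k}\one_{H_{j-k}(I)}$, because $g(x)=g(y)$ unless $x$ and $y$
lie in different cubes of $\D_k$. By \eqref{decay},
\begin{equation}\label{bernstein}
\osc_j^\mu(g)\lesssim\min\{1,2^{-\theta(j-k)}\}\|g\|_\mu.
\end{equation}
Hence $2^{js}\osc_j^\mu(f)\lesssim\sum_k
\min\{2^{s(j-k)},2^{-(\theta-s)(j-k)}\}\,2^{ks}\|g_k\|_\mu$, and Young's
inequality gives \eqref{synthesis}.
\end{proof}

\begin{corollary}\label{indicators}
For $0<s<\theta$, every cube $I$ and every $f\in L_c^2(\mu)$,
\begin{equation*}
\|\one_I\|_{W^s(\mu)}\lesssim\ell(I)^{-s}\sqrt{|I|_\mu},\qquad
\Bigl|\int_If\,d\mu\Bigr|\lesssim\ell(I)^s\sqrt{|I|_\mu}\,\|f\|_{W^s(\mu)}.
\end{equation*}
\end{corollary}

\begin{proof}
After translating and dilating $\mu$, we may assume $I\in\D_0$. The first bound
is then a case of \eqref{synthesis}. For $k\le0$ let $I_k\in\D_k$ contain $I$.
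By \eqref{decay} and \eqref{analysis},
\begin{equation*}
|E_I^\mu f|\le\sum_{k\le0}\frac{\|\triangle_k^\mu f\|_\mu}{\sqrt{|I_k|_\mu}}
\lesssim\sum_{k\le0}2^{k(\theta-s)}\frac{\|f\|_{W^s(\mu)}}{\sqrt{|I|_\mu}}.
\qedhere
\end{equation*}
\end{proof}

\section{Preliminaries: weighted Sobolev norm inequalities}

\subsection{Defining the norm inequality}\label{defining}

Fix any family of truncated kernels $\eta_{\delta,R}(|x-y|)K(x,y)$ that satisfy
\eqref{kernel} uniformly, where $\eta_{\delta,R}$ has compact support in
$(0,\infty)$ and tends to $1$ pointwise as $\delta\to0$ and $R\to\infty$. The
constants $\fN_s$, $\fT_s$, $\fT_s^*$ and $\fK_s$ are suprema over the
corresponding operators $T_{\sigma,\delta,R}^\alpha$. For vector kernels, dual
testing is understood componentwise.

Constants have seminorm zero, but $T_{\sigma,\delta,R}^\alpha\one$ need not be
constant, so a normalization is needed. We require the norm inequality for
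$f\in L_c^2(\sigma)$, and we compute norms in $W^{-s}(\sigma)$ by pairing with
such $f$.

\begin{remark}
For $0<s<\theta$, every $f\in L^2_{\mathrm{loc}}(\mu)$ of finite seminorm is a
limit in that seminorm of functions in $L_c^2(\mu)$, so nothing is lost. To see
this, use a grid containing cubes $Q_i\uparrow\R^n$, and put
$f_i=(f-E_{Q_i}^\mu f)\one_{Q_i}$. Then $\triangle_k^\mu f_i$ is the
restriction of $\triangle_k^\mu f$ to the cubes of $\D_{k-1}$ contained in
$Q_i$. So $\{f_i\}$ is Cauchy by Lemma \ref{equiv}, and
$\|f-f_i\|_{W^s(\mu)}\to0$ by Fatou's lemma. The same lemma shows by duality
that $W^{-s}(\mu)$ is the dyadic space of negative order used in \cite{SaWi}.
\end{remark}

\subsection{Necessity of the testing and Muckenhoupt conditions}

\begin{lemma}\label{lower}
Suppose $K(x,y)=K_0(x-y)$, where $K_0\not\equiv0$ is homogeneous of degree
$\alpha-n$. If $I$ is a cube and $0\le\varphi\le\one_I$, then
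\begin{equation*}
\liminf_{\delta\to0,\ R\to\infty}
\|T_{\sigma,\delta,R}^\alpha\varphi\|_{W^s(\omega)}
\gtrsim\ell(I)^{\alpha-n-s}\sqrt{|I|_\omega}\int\varphi\,d\sigma.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $K_0(e)\ne0$. Put $\ell=\ell(I)$,
$I'=I+A\ell e$ and $I''=I+2A\ell e$. For $x\in I'$, $y\in I''$ and $z\in I$,
\begin{equation*}
K_0(x-z)-K_0(y-z)=(A\ell)^{\alpha-n}
\bigl\{(1-2^{\alpha-n})K_0(e)+O(A^{-1})\bigr\}.
\end{equation*}
Fix $A$ large. Then
$|T_{\sigma,\delta,R}^\alpha\varphi(x)-T_{\sigma,\delta,R}^\alpha\varphi(y)|$
tends to a limit that is at least $c\,\ell^{\alpha-n}\int\varphi\,d\sigma$. Now
apply \eqref{poincare} on a cube of side length $\approx\ell$ containing
$I'\cup I''$, and use Fatou's lemma and doubling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
The first bound in Corollary \ref{indicators} gives $\fT_s\lesssim\fN_s$. The
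second gives $\fT_s^*\lesssim\fN_s$, since a truncation maps $L_c^2(\sigma)$ to
$L_c^2(\omega)$ and satisfies
$\int f\,T_\omega^{\alpha,*}\one_I\,d\sigma=\int_IT_\sigma^\alpha f\,d\omega$.

Lemma \ref{lower} with $\varphi=\one_I$ gives
$\sqrt{A_2^\alpha}\lesssim\fT_s$. Next take
$\varphi=\dist(\cdot,I^c)/\ell(I)$, so that
$\int\varphi\,d\sigma\approx|I|_\sigma$. Using \eqref{majorant} with
$G=C\min\{1,2^{-j}/\ell(I)\}\one_I$, we get
$\|\varphi\|_{W^s(\sigma)}\lesssim\ell(I)^{-s}\sqrt{|I|_\sigma}$ for all
$0<s<1$. Thus $\sqrt{A_2^\alpha}\lesssim\fN_s$ as well.
\end{proof}

\section{Reduction of the proof to step functions}\label{steps}

Fix $0<s<1$ and a truncation $T=T_{\sigma,\delta,R}^\alpha$, and assume that
\begin{equation*}
\fB\equiv\fT_s+\sqrt{A_2^\alpha}<\infty.
\end{equation*}

\subsection{Estimates at a single scale}

Define $\M_mg(x)\equiv2^{m(n-\alpha)}\int_{B_m(x)}|g|\,d\sigma$. For
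$Q\in\D_m$, the Cauchy-Schwarz inequality bounds $\int_Q(\M_mg)^2d\omega$ by
$\ell(Q)^{2(\alpha-n)}|Q|_\omega|3Q|_\sigma\int_{3Q}|g|^2d\sigma$. Summing in
$Q$ gives
\begin{equation}\label{average}
\|\M_mg\|_\omega\lesssim\sqrt{A_2^\alpha}\,\|g\|_\sigma.
\end{equation}
In particular $T$ is continuous from $L^2(\sigma)$ to $L^2(\omega)$, with a
bound depending on the truncation, so it may be applied term by term to series
that converge in $L^2(\sigma)$.

Suppose that $y\in B_j(x)$, that $i\le j$, and that $h$ vanishes on
$B_{i-1}(x)$. The gradient bound in \eqref{kernel}, summed over the annuli
$B_m(x)\setminus B_{m+1}(x)$, gives
\begin{equation}\label{far}
|Th(x)-Th(y)|\lesssim\int\frac{2^{-j}|h(z)|}{|x-z|^{n+1-\alpha}}\,d\sigma(z)
\lesssim\sum_{m\le i}2^{m-j}\M_mh(x).
\end{equation}

Finally, every cube $I$ satisfies
\begin{equation}\label{local}
\|\one_{5I}T\one_I\|_\omega\lesssim\fB\sqrt{|I|_\sigma}.
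\end{equation}
Indeed, let $I'\subset5I\setminus3I$ be a translate of $I$. For $y\in I'$ the
size bound in \eqref{kernel} gives
\begin{equation*}
|T\one_I(x)|^2\lesssim|T\one_I(x)-T\one_I(y)|^2
+\ell(I)^{2(\alpha-n)}|I|_\sigma^2.
\end{equation*}
Average over $y\in I'$ and integrate over $x\in5I$, both with respect to
$\omega$. By \eqref{poincare} and doubling, the first term contributes
$\lesssim\fT_s^2|I|_\sigma$. The second contributes
$\lesssim A_2^\alpha|I|_\sigma$.

\subsection{The image of a step function}

The heart of the proof is the following analogue of \eqref{bernstein}.

\begin{proposition}\label{key}
If $g\in V_k$, then
\begin{equation*}
\osc_j^\omega(Tg)\lesssim\fB\,\|g\|_\sigma\times
\begin{cases}
2^{-s(j-k)}&\text{if }j\ge k,\\
1+k-j&\text{if }j<k.
\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
Write $g=\sum_{I\in\D_k}c_I\one_I$, so that
$\|g\|_\sigma^2=\sum|c_I|^2|I|_\sigma$. Let $y\in B_j(x)$.

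Suppose $j\ge k$, and let $x\in Q\in\D_k$. The function $g\one_{5Q}$ involves
only $5^n$ cubes $I$, and $g-g\one_{5Q}$ vanishes on $B_{k-1}(x)$. By
\eqref{far},
\begin{equation*}
|Tg(x)-Tg(y)|^2\lesssim\sum_{I\in\D_k}|c_I|^2|T\one_I(x)-T\one_I(y)|^2
+\Bigl(\sum_{m\le k}2^{m-j}\M_mg(x)\Bigr)^2.
\end{equation*}
Testing and \eqref{norm} give
$\osc_j^\omega(T\one_I)\lesssim\fT_s2^{-s(j-k)}\sqrt{|I|_\sigma}$. So
integrating and using \eqref{average}, we obtain
\begin{equation*}
\osc_j^\omega(Tg)^2\lesssim
\bigl(\fT_s^2\,4^{-s(j-k)}+A_2^\alpha\,4^{-(j-k)}\bigr)\|g\|_\sigma^2.
\end{equation*}

Suppose $j<k$, and let $x\in Q\in\D_j$. Put
$G_0=\sum_I|c_I|\one_{5I}|T\one_I|$. The cubes $5I$ have bounded overlap, so
$\|G_0\|_\omega\lesssim\fB\|g\|_\sigma$ by \eqref{local}. Let $z$ be either $x$
or $y$. If $I\subset5Q$ and $z\notin5I$, then
$I\subset B_{j-2}(z)\setminus B_k(z)$. Thus the size bound gives
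\begin{equation*}
|T(g\one_{5Q})(z)|\lesssim G_0(z)+\sum_{m=j-2}^k\M_mg(z).
\end{equation*}
To $g-g\one_{5Q}$ we apply \eqref{far} with $i=j$. Hence the hypothesis of
\eqref{majorant} holds for $u=Tg$, with $G$ a constant multiple of
$G_0+\sum_{m\le k}\min\{1,2^{m-j}\}\M_mg$. By \eqref{average},
$\|G\|_\omega\lesssim\fB(1+k-j)\|g\|_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (4)]
Let $0<t<s$ and $f\in L_c^2(\sigma)$. Applying Proposition \ref{key} to each
$\triangle_k^\sigma f$, we get
\begin{equation*}
2^{jt}\osc_j^\omega(Tf)\lesssim
\fB\sum_k\gamma_{j-k}\,2^{kt}\|\triangle_k^\sigma f\|_\sigma,
\qquad
\gamma_i=\begin{cases}
2^{-(s-t)i}&\text{if }i\ge0,\\
(1+|i|)2^{-t|i|}&\text{if }i<0.
\end{cases}
\end{equation*}
Since $\gamma\in\ell^1$, Young's inequality together with \eqref{norm} and
\eqref{analysis} gives $\|Tf\|_{W^t(\omega)}\lesssim\fB\|f\|_{W^t(\sigma)}$.
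This is (1).

By (2), the equivalences in (4) can fail at $s$ only if $\fT_s<\infty$ and
$\fN_s=\infty$. In that case $A_2^\alpha<\infty$, by hypothesis or by (3), and
so $\fN_t<\infty$ for every $t<s$ by (1). Hence there cannot be two such values
of $s$.
\end{proof}

\section{Failure of cube testing at a single exponent}

Here we prove Theorem \ref{counter} for $\alpha=0$. The case $\alpha>0$ is in
the appendix. Fix $0<s<\frac12$, let $\D$ be the standard grid, and write $W^s$
for $W^s(dx)$. Lemma \ref{equiv} applies with $\theta=\frac12$.

\subsection{A weight that is not a multiplier}

\begin{lemma}\label{weight}
There is a function $1\le w\le3$ such that
\begin{equation}\label{wtest}
\|w\one_I\|_{W^s}^2\lesssim\ell(I)^{n-2s}\qquad\text{for all cubes }I,
\end{equation}
and there are functions $f_N\in V_N$, $N\ge1$, with $wf_N\in V_{N+1}$ and
\begin{equation}\label{wfail}
\|f_N\|_{W^s}^2\lesssim N,\qquad\|wf_N\|_{W^s}^2\gtrsim N^2.
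\end{equation}
\end{lemma}

\begin{proof}
We construct decreasing sets $F_k$, each a union of cubes in $\D_k$, starting
from $F_0=[0,1)^n$. If $\lfloor2sk\rfloor=\lfloor2s(k-1)\rfloor$, let
$F_k=F_{k-1}$. Otherwise let $F_k$ consist of the left halves, in the variable
$x_1$, of the cubes of $\D_{k-1}$ in $F_{k-1}$. Then
\begin{equation}\label{cantor}
|F_k|=2^{-\lfloor2sk\rfloor},\qquad
4^{sN}|F_N\cap I|\le2\cdot4^{sk}|I|\quad\text{for }I\in\D_k,\ 0\le k\le N.
\end{equation}
Let $U_N=F_0+2^Ne_1$, and define functions supported in $U_N$ by
\begin{equation*}
b_N(x+2^Ne_1)=(-1)^{\lfloor2^{N+1}x_1\rfloor}\one_{F_N}(x),\qquad
f_N(x+2^Ne_1)=\sum_{k=1}^N\one_{F_k}(x).
\end{equation*}
Thus $b_N\in V_{N+1}$ has mean zero on each cube of $\D_N$. The cubes $U_N$ are
disjoint, and we set $b=\sum_{N\ge1}b_N$ and $w=2+b$.

By \eqref{synthesis}, $\|f_N\|_{W^s}^2\lesssim\sum_{k=1}^N4^{ks}|F_k|\le2N$. On
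the other hand, $wf_N=2f_N+Nb_N$, so $\triangle_{N+1}(wf_N)=Nb_N$. Then
\eqref{analysis} gives $\|wf_N\|_{W^s}^2\gtrsim4^{sN}N^2|F_N|\ge N^2$. This
proves \eqref{wfail}.

By Corollary \ref{indicators}, it suffices to prove \eqref{wtest} with $b$ in
place of $w$. First let $I\in\D_k$. If $k\ge0$, we may assume $I\subset U_N$
for some $N$. For $k>N$ the function $b$ is constant on $I$, and the bound is
clear. For $k\le N$ we have $b\one_I\in V_{N+1}$, and the bound follows from
\eqref{synthesis} and \eqref{cantor}. If $k<0$, then $I$ contains at most
$1+|k|$ of the cubes $U_N$, and \eqref{synthesis} gives
\begin{equation*}
\|b\one_I\|_{W^s}^2\lesssim\sum_{N:\ U_N\subset I}4^{sN}|F_N|
\lesssim1+|k|\lesssim2^{|k|(n-2s)}.
\end{equation*}
An arbitrary cube $I$ is covered by at most $2^n$ dyadic cubes $I'$ of one
comparable size, and $b\one_I=\sum_{I'}\one_I\cdot b\one_{I'}$. Now use
$\|uv\|_{W^s}\le\|u\|_\infty\|v\|_{W^s}+\|v\|_\infty\|u\|_{W^s}$.
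\end{proof}

\subsection{The testing conditions and the norm inequality}

We use two classical theorems.
\begin{enumerate}
\item A convolution kernel with $|K_0(x)|\le C|x|^{-n}$,
$|\nabla K_0(x)|\le C|x|^{-n-1}$ and integral zero on annuli about the origin
gives a bounded operator on $L^p(dx)$, $1<p<\infty$, with a bound depending
only on $C$, $n$ and $p$ (\cite[Chapter II, Theorem 2]{Ste}). The truncations
$\mathbf{R}_{\delta,R}$ of $\mathbf{R}=\mathbf{R}^0$ have odd kernels, so they
are uniformly bounded on $L^p(dx)$.
\item If $\frac1q=\frac12-\frac sn$, then $\|f\|_{L^q}\lesssim\|f\|_{W^s}$ for
compactly supported measurable $f$ (\cite[Theorem 6.5]{DiPaVa}).
\end{enumerate}
Since $\|g\|_{W^s}^2=c\int\|g(\cdot+h)-g\|_{L^2}^2|h|^{-n-2s}dh$, the first of
these and Plancherel's theorem give, for $g\in L^2$,
\begin{equation}\label{riesz}
\|\mathbf{R}_{\delta,R}\,g\|_{W^s}\lesssim\|g\|_{W^s}=c_n\|\mathbf{R}g\|_{W^s}.
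\end{equation}

\begin{proof}[Proof of Theorem \ref{counter} for $\alpha=0$]
Let $d\omega=dx$ and $d\sigma=w\,dx$, with $w$ from Lemma \ref{weight}. The
doubling constants are at most $3\cdot2^n$, the norms of $W^s(\sigma)$ and
$W^s$ are comparable, and $A_2^0\le3$. All Poisson integrals in
\eqref{pivotal} are bounded, so both pivotal conditions hold.

By \eqref{riesz} and \eqref{wtest},
$\|\mathbf{R}_{\delta,R}(w\one_I)\|_{W^s}\lesssim\ell(I)^{-s}\sqrt{|I|}$. So
$\fT_s<\infty$. Next let $\frac1p=\frac12+\frac sn$. For $f\in L_c^2$,
\begin{equation*}
\Bigl|\int f\,(\mathbf{R}_{\delta,R}^*\one_I)\,w\,dx\Bigr|
\le3\|f\|_{L^q}\|\mathbf{R}_{\delta,R}^*\one_I\|_{L^p}
\lesssim\|f\|_{W^s}\,\ell(I)^s\sqrt{|I|}.
\end{equation*}
So $\fT_s^*<\infty$. Finally, $wf_N$ is a step function and the kernels are
odd, so $\mathbf{R}_{\delta,R}(wf_N)\to\mathbf{R}(wf_N)$ almost everywhere. By
\eqref{wfail}, \eqref{riesz} and Fatou's lemma,
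\begin{equation*}
N\lesssim\|\mathbf{R}(wf_N)\|_{W^s}\le\fN_s\|f_N\|_{W^s(\sigma)}
\lesssim\fN_s\sqrt N
\end{equation*}
for all $N$. Hence $\fN_s=\infty$.
\end{proof}

\begin{remark}
Even the \emph{best} doubling constant of $\sigma$ can be made independent of
$s$. Redefine $w$ to be $1$ on $Q=[-3,-1)^n$ and $3$ on $2Q\setminus Q$. This
adds an element of $V_0$ to $w$, which preserves Lemma \ref{weight}, and the
best constant becomes exactly $1+3(2^n-1)$.
\end{remark}

\begin{remark}
The example points to a gap in \cite[Subsection 6.1]{SaWi}. The paraproduct
estimate there treats the polynomials $P_{J;\kappa}/E_F^\sigma|f|$ as uniformly
bounded. This requires the averages of $f$ in a corona to be controlled by the
average of $|f|$ over its top cube $F$. But the coronas are selected by a
pivotal criterion that does not involve $f$. For our measures and a large
threshold, no cube below the top one is selected. Meanwhile $f_N$ reaches the
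value $N$, although its mean over $U_N$ stays bounded.
\end{remark}

\section{The paraproduct form}

We now prove Theorem \ref{endpoint}. Let $0<s<\theta$, and keep the notation
$T$ and $\fB<\infty$ of Section \ref{steps}. The function $T\one$ is locally
Lipschitz, so each $\nu[I]$ is finite.

\subsection{Approximation by polynomials}

Let $\mathbb{P}_k$ be the orthogonal projection in $L^2(\omega)$ onto the
functions that are polynomials of degree less than $\kappa$ on each cube of
$\D_k$. Such a polynomial satisfies
$\ell(I)\|\nabla p\|_{L^\infty(I)}\lesssim\|p\|_{L^\infty(I)}$. So
$|p|\ge\frac12\|p\|_{L^\infty(I)}$ on a subcube of comparable size, and
doubling gives
\begin{equation}\label{poly}
\|p\|_{L^\infty(I)}\sqrt{|I|_\omega}\lesssim\|\one_Ip\|_\omega.
\end{equation}
Let $u\in L_c^2(\omega)$ and $I\in\D_k$. From
$\|\one_I\mathbb{P}_ku\|_\omega^2=\int_Iu\cdot\mathbb{P}_ku\,d\omega$ and
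\eqref{poly} we get
$\|\one_I\mathbb{P}_ku\|_\omega\lesssim|I|_\omega^{-1/2}\int_I|u|\,d\omega$.
Hence $\mathbb{P}_ku\to0$ as $k\to-\infty$. Also $\mathbb{P}_ku\to u$ as
$k\to\infty$, and therefore
\begin{equation}\label{expansion}
u=\sum_kp_k\ \text{ in }L^2(\omega),\qquad
p_k\equiv\mathbb{P}_k(u-\mathbb{P}_{k-1}u).
\end{equation}

\begin{lemma}\label{polynorm}
For $u\in L_c^2(\omega)$ we have
$\|u\|_{W^s(\omega)}^2\approx\sum_{J\in\D}\ell(J)^{-2s}\rho_J(u)^2$.
\end{lemma}

\begin{proof}
By \eqref{jackson},
\begin{equation}\label{rhoosc}
\sum_{J\in\D_j}\rho_J(u)^2=\|u-\mathbb{P}_ju\|_\omega^2
\lesssim\osc_j^\omega(u)^2,
\end{equation}
which gives one inequality. For $j\ge k$, we can apply \eqref{majorant} to
$p_k$ with
\begin{equation*}
G=C\sum_{I\in\D_k}\|p_k\|_{L^\infty(I)}
\bigl(2^{k-j}\one_I+\one_{H_{j-k}(I)}\bigr).
\end{equation*}
By \eqref{decay} and \eqref{poly}, $p_k$ therefore satisfies \eqref{bernstein}.
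So \eqref{synthesis} holds for the expansion \eqref{expansion}. Since
$\|p_k\|_\omega\le\|u-\mathbb{P}_{k-1}u\|_\omega$, this gives the other
inequality.
\end{proof}

\subsection{Subtracting the paraproduct}

\begin{proposition}\label{para}
We have $\rho_J(T\one)\lesssim\fB\sqrt{|J|_\sigma}$ for $J\in\D$, and
\begin{equation*}
\sum_{J\in\D}\ell(J)^{-2s}\rho_J\bigl(Tf-(E_J^\sigma f)T\one\bigr)^2
\lesssim\fB^2\|f\|_{W^s(\sigma)}^2,\qquad f\in L_c^2(\sigma).
\end{equation*}
\end{proposition}

\begin{proof}
For $m\in\mathbb{Z}^n$ write $J_m=J+\ell(J)m$ and
$\langle m\rangle=1+|m|_\infty$. We claim that
\begin{equation}\label{matrix}
\rho_J(T\one_{J_m})\lesssim\fB\,\langle m\rangle^{-\kappa}\sqrt{|J_m|_\sigma}.
\end{equation}
For $|m|_\infty\le2$ this follows from \eqref{local}. Otherwise Taylor's
formula bounds the left side by a multiple of
\begin{equation*}
\langle m\rangle^{-\kappa}\bigl(\langle m\rangle\ell(J)\bigr)^{\alpha-n}
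|J_m|_\sigma\sqrt{|J|_\omega},
\end{equation*}
and we apply the Muckenhoupt condition to a cube of side length
$\langle m\rangle\ell(J)$ containing $J\cup J_m$. With
$D=\log_2C_{\mathrm{doub}}$ we have
$|J_m|_\sigma\lesssim\langle m\rangle^D|J|_\sigma$, so summing \eqref{matrix}
in $m$ proves the first assertion.

For $J\in\D_j$, write
\begin{equation*}
f-E_J^\sigma f=\sum_{k>j}\triangle_k^\sigma f
+\sum_{m\ne0}\bigl(E_{J_m}^\sigma f-E_J^\sigma f\bigr)\one_{J_m},
\end{equation*}
and apply $T$ and the seminorm $\rho_J$. Only finitely many $m$ contribute on
$J$, because $T$ is truncated. By \eqref{rhoosc} and Proposition \ref{key},
\begin{equation*}
2^{js}\Bigl(\sum_{J\in\D_j}
\rho_J\Bigl(T\sum_{k>j}\triangle_k^\sigma f\Bigr)^2\Bigr)^{1/2}
\lesssim\fB\sum_{k>j}(1+k-j)2^{-s(k-j)}\,2^{ks}\|\triangle_k^\sigma f\|_\sigma.
\end{equation*}
Young's inequality and \eqref{analysis} give the required bound for this part.

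Now fix $m\ne0$, and let $r$ be the least integer with
$2^r\ge\langle m\rangle$. For $x\in J\in\D_j$ we have $J_m\subset B_{j-r}(x)$
and $|B_{j-r}(x)|_\sigma\lesssim\langle m\rangle^D|J|_\sigma$. So Jensen's
inequality gives
\begin{align*}
\sum_{J\in\D_j}|J_m|_\sigma\bigl|E_{J_m}^\sigma f-E_J^\sigma f\bigr|^2
&\le\sum_{J\in\D_j}\frac{1}{|J|_\sigma}\int_J\int_{J_m}
|f(x)-f(y)|^2\,d\sigma(y)\,d\sigma(x)\\
&\lesssim\langle m\rangle^D\osc_{j-r}^\sigma(f)^2.
\end{align*}
Together with \eqref{matrix} and \eqref{norm}, this yields
\begin{equation*}
\Bigl(\sum_{J\in\D}\ell(J)^{-2s}\bigl|E_{J_m}^\sigma f-E_J^\sigma f\bigr|^2
\rho_J(T\one_{J_m})^2\Bigr)^{1/2}
\lesssim\fB\,\langle m\rangle^{-\kappa+\frac D2+s}\|f\|_{W^s(\sigma)}.
\end{equation*}
The right side is summable in $m$ by the choice of $\kappa$.
\end{proof}

\subsection{The Carleson embedding}

Put $\lambda_I=\ell(I)^{-2s}|I|_\sigma$, and let $\fK$ be the best constant in
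\eqref{tree} for the fixed truncation $T$. The next lemma amounts to the Hardy
inequality on trees of \cite[Theorem 3]{ArRoSa}, see also \cite{ArHoMoVo}. For
completeness we prove it by the usual summation by parts.

\begin{lemma}\label{embedding}
The best constant $\mathfrak{E}$ in
\begin{equation*}
\sum_{J\in\D}\nu_J|E_J^\sigma f|^2\le\mathfrak{E}^2\|f\|_{W^s(\sigma)}^2,
\qquad f\in L_c^2(\sigma),
\end{equation*}
satisfies $\mathfrak{E}\approx\fK$.
\end{lemma}

\begin{proof}
For numbers $a_I\ge0$ put $S_J=\sum_{I\supset J}a_I$, and let $\mathfrak{H}$ be
the best constant in
\begin{equation*}
X\equiv\sum_J\nu_JS_J^2\le\mathfrak{H}^2\sum_I\lambda_Ia_I^2.
\end{equation*}
By monotone convergence, finitely supported $a$ suffice here. Given $f$, let
$a_I$ be the value of $|\triangle_k^\sigma f|$ on $I\in\D_k$. Then
$|E_J^\sigma f|\le S_J$, so $\mathfrak{E}\lesssim\mathfrak{H}$ by
\eqref{analysis}. Given $a$, let $f=\sum a_I\one_I$. Then
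$E_J^\sigma f\ge S_J$, so $\mathfrak{H}\lesssim\mathfrak{E}$ by
\eqref{synthesis}. It remains to show that $\fK\le\mathfrak{H}\le2\fK$.

Take $a_I=\nu[I]/\lambda_I$ for $I$ in a finite family of subcubes of
$Q\in\D$, and $a_I=0$ otherwise. Then
\begin{equation*}
Y\equiv\sum_I\lambda_Ia_I^2=\sum_Ia_I\nu[I]=\sum_{J\subset Q}\nu_JS_J
\le\sqrt{\nu[Q]}\;\mathfrak{H}\sqrt Y.
\end{equation*}
So $Y\le\mathfrak{H}^2\nu[Q]$, which gives $\fK\le\mathfrak{H}$.

Conversely, let $a$ be finitely supported, and put $d_I=S_I^2-(S_I-a_I)^2$.
Then $0\le d_I\le2a_IS_I$ and $S_J^2=\sum_{I\supset J}d_I$. Hence
$X=\sum_Id_I\nu[I]<\infty$, and
\begin{equation*}
\sum_J\frac{\nu[J]^2}{\lambda_J}S_J^2
=\sum_Id_I\sum_{J\subset I}\frac{\nu[J]^2}{\lambda_J}\le\fK^2X.
\end{equation*}
By Cauchy-Schwarz,
$X\le2\sum_Ia_IS_I\nu[I]\le2\fK\sqrt X\,(\sum_I\lambda_Ia_I^2)^{1/2}$. Thus
$\mathfrak{H}\le2\fK$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{endpoint}}

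Lemma \ref{polynorm}, Proposition \ref{para} and Lemma \ref{embedding},
combined by the triangle inequality in $\ell^2(\D)$, give
\begin{equation*}
\fN_s\lesssim\fK_s+\fB\qquad\text{and}\qquad\fK_s\lesssim\fN_s+\fB.
\end{equation*}
Since $\fT_s\lesssim\fN_s$, this proves the first assertion.

For the second, let $f\in L_c^2(\sigma)$ and $u=Tf$. Proposition \ref{para} and
Corollary \ref{indicators} show that for each $J\in\D$,
\begin{equation*}
\rho_J(u)\le\rho_J\bigl(Tf-(E_J^\sigma f)T\one\bigr)
+|E_J^\sigma f|\,\rho_J(T\one)\lesssim\fB\,\ell(J)^s\|f\|_{W^s(\sigma)}.
\end{equation*}
Given a cube $I$, we may translate and dilate the measures and the kernel so
that $I\in\D_0$. Let $I_k\in\D_k$, $k\le0$, contain $I$. Since
$E_I^\omega u=E_I^\omega\mathbb{P}_0u$, we get from \eqref{expansion},
\eqref{poly} and \eqref{decay} that
\begin{equation*}
|E_I^\omega u|\le\sum_{k\le0}\|p_k\|_{L^\infty(I_k)}
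\lesssim\sum_{k\le0}\frac{\rho_{I_{k-1}}(u)}{\sqrt{|I_k|_\omega}}
\lesssim\fB\sum_{k\le0}2^{k(\theta-s)}
\frac{\|f\|_{W^s(\sigma)}}{\sqrt{|I|_\omega}}.
\end{equation*}
As $\int f\,T_\omega^{\alpha,*}\one_I\,d\sigma=|I|_\omega E_I^\omega u$, this
says that $\fT_s^*\lesssim\fB$.\qed

\section{Appendix: counterexamples for fractional Riesz transforms}

We prove Theorem \ref{counter} for $0<\alpha<n$. Lebesgue measure is replaced
by a doubling measure $\mu$ whose density $\Theta$ is bounded, and is at least
$1$ on a suitable family of small cubes. Here we write
\begin{equation*}
\Theta(Q)\equiv\frac{|Q|_\mu}{\ell(Q)^{n-\alpha}},\qquad
\lambda(Q)\equiv\ell(Q)^{-2s}|Q|_\mu.
\end{equation*}

\subsection{Construction of the measure}

Let $L$ be a large power of $2$. We use the standard $L$-adic cubes, each of
which has $L^n$ children. Choose a probability vector $(p_i)$ with positive
entries, indexed by the children of the unit cube, such that
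\begin{enumerate}
\item $p$ is symmetric under reflection in the hyperplane $x_1=\frac12$,
\item $p_i=L^{-n}$ for each child touching the boundary,
\item $-\sum p_i\log p_i<(n-\alpha)\log L$.
\end{enumerate}
This is possible. The boundary children have total mass at most $2n/L$. Placing
almost all the remaining mass on two mirror image interior children makes the
left side of (3) at most $1+2n^2L^{-1}\log L$. Condition (2) is a familiar
device for making such a construction doubling.

Let $\xi$ be a random variable that equals $L^{n-\alpha}p_i$ with probability
$p_i$. By (3) we have $\mathbf{E}\log\xi>0$, and so $\mathbf{E}\xi^2>1$.

Let $v(x)=\min\{1,|x|_\infty^{-\alpha}\}$, and fix $0<q\le2$ with
$\alpha(1+q)<n$. For $r=1$ and $r=1+q$, the Lebesgue average of $v^r$ on a cube
$Q$ is comparable to $(1+\ell(Q)+\dist(0,Q))^{-\alpha r}$. In particular
$v\,dx$ is doubling, and
\begin{equation}\label{rh}
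\int_Qv\lesssim\ell(Q)^{n-\alpha},\qquad
\frac{1}{|Q|}\int_Qv^{1+q}\lesssim\Bigl(\frac{1}{|Q|}\int_Qv\Bigr)^{1+q}.
\end{equation}
Assume that $2s<\alpha q$ and $\beta\equiv2s\log_2L<1$.

Starting from $v\,dx$, we redistribute the mass inside each of the disjoint
cubes $U_N=L^{-N}([0,1)^n+e_1)$, $N\ge1$. Declare $U_N$ to be \emph{active} of
generation $0$. An active cube $Q$ of generation $k$ is \emph{terminal} if
$\Theta(Q)\ge1$. If it is not terminal, divide its mass among its children in
the proportions $p_i$. These children become active of generation $k+1$, except
that when $\lfloor\beta(k+1)\rfloor>\lfloor\beta k\rfloor$, those in the right
half of $Q$ are \emph{discarded}. On terminal and discarded cubes the mass is
spread uniformly. The active cubes of generation $k$ have total mass at most
$2^{-\lfloor\beta k\rfloor}|U_N|$, so all the mass is eventually placed. Call
the resulting measure $\mu$.

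For the measure $v^{-1}\mu$, every child receives at least the fraction
$\min p_i$ of the mass of its parent, and exactly $L^{-n}$ if it touches the
boundary of its parent. So two touching cubes of equal size with different
parents have the same mass ratio as their parents. Passing to ancestors until
we reach siblings or unit cubes, we see that this ratio is at most
$1/\min p_i$. Now $v$ is essentially constant at scales below $1$, and
$|Q|_\mu=\int_Qv$ for $L$-adic $Q$ with $\ell(Q)\ge1$. So touching $L$-adic
cubes of equal size also have comparable $\mu$-mass. Hence $\mu$ is doubling,
with a constant independent of $s$.

We take $s_0$ so small that the two assumptions on $s$ hold for $s<s_0$, and
that \eqref{decay} holds with $\theta=s_0$ for every measure between $\mu$ and
$3\mu$. By the stopping rule and \eqref{rh}, $\Theta(Q)\lesssim1$ for all
cubes. Consequently $\mathrm{P}^\alpha(Q,\mu)\lesssim1$, and any pair
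\begin{equation}\label{pair}
\omega=\mu,\qquad\mu\le\sigma\le3\mu,
\end{equation}
satisfies the Muckenhoupt condition and both pivotal conditions.

\subsection{The testing conditions}

Starting at an active cube $I$, descend at random until a terminal cube is
reached, at time $\tau$. At each step choose an active child with probability
proportional to its mass. By the choice of $\beta$,
\begin{equation}\label{visit}
\operatorname{Prob}(J\text{ is visited})\approx\frac{\lambda(J)}{\lambda(I)}
\qquad\text{for active }J\subset I.
\end{equation}
By the symmetry of $p$, the successive densities $\Theta_k$ are obtained by
multiplying by independent copies of $\xi$. So $\tau<\infty$ almost surely, by
the law of large numbers. Moreover, for every $r$,
\begin{equation}\label{walk}
(\mathbf{E}\xi^2-1)\,\mathbf{E}\sum_{k<\tau\wedge r}\Theta_k^2
=\mathbf{E}\,\Theta_{\tau\wedge r}^2-\Theta_0^2\lesssim1.
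\end{equation}

\begin{lemma}\label{box}
For every $L$-adic cube $I$ we have
$\sum_{J\subset I}\Theta(J)^2\lambda(J)\lesssim\lambda(I)$, where the sum is
over $L$-adic cubes.
\end{lemma}

\begin{proof}
If $\mu$ is uniform on $I$, the sum equals
$\Theta(I)^2\lambda(I)\sum_{i\ge0}L^{-2i(\alpha-s)}
\lesssim\Theta(I)^2\lambda(I)$. If $I$ is active, this bound for the terminal
and discarded cubes reduces matters to the sum over active $J\subset I$. That
sum is $\lesssim\lambda(I)$ by \eqref{visit} and \eqref{walk}.

In the remaining case, $I$ is contained in no $U_N$. The cubes $J$ that lie in
some $U_N$ contribute at most a multiple of
$\sum_{U_N\subset I}\lambda(U_N)$. If this sum is not empty, it is
$\lesssim\min\{1,\ell(I)\}^{n-2s}\lesssim\lambda(I)$, since $2s<n-\alpha$. All
other $J$ satisfy $|J|_\mu=\int_Jv$. For those of side length $L^{-i}\ell(I)$,
Jensen's inequality and \eqref{rh} give
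\begin{equation*}
\sum_J\Theta(J)^2|J|_\mu\lesssim\sum_J\Theta(J)^q|J|_\mu
\le\bigl(L^{-i}\ell(I)\bigr)^{\alpha q}\int_Iv^{1+q}
\lesssim L^{-i\alpha q}|I|_\mu.
\end{equation*}
Multiply by $(L^{-i}\ell(I))^{-2s}$ and sum in $i$, using $2s<\alpha q$.
\end{proof}

Let $(\sigma,\omega)$ be as in \eqref{pair}, let $T$ be a truncation of
$\mathbf{R}_\sigma^\alpha$, and let $I$ be any cube. Use the size bound on
$B_{j-1}(x)$ and \eqref{far} outside it. Then \eqref{majorant} gives
$\osc_j^\mu(T\one_I)\lesssim\sum_m\min\{1,2^{m-j}\}\|\M_m\one_I\|_\mu$, and by
Young's inequality,
\begin{equation*}
\|T\one_I\|_{W^s(\mu)}^2\lesssim\sum_m4^{ms}\|\M_m\one_I\|_\mu^2.
\end{equation*}
The terms with $2^{-m}>\ell(I)$ sum to $\lesssim\lambda(I)$ by
\eqref{average}. For the other terms, $\M_m\one_I$ vanishes off $3I$, and is
$\lesssim\Theta(J)$ on each $L$-adic $J$ with $2^{-m}\le\ell(J)<L2^{-m}$. Cover
$3I$ by boundedly many $L$-adic cubes with side length in
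$[\ell(I),L\ell(I))$. Then Lemma \ref{box} bounds the sum of these terms by
$C\lambda(I)$ too. Thus $\fT_s<\infty$, and $\fT_s^*<\infty$ follows from
Theorem \ref{endpoint}.

\subsection{Failure of the norm inequality}

Since $\tau<\infty$ almost surely, \eqref{visit} provides a finite set
$\mathcal{J}_N$ of terminal cubes in $U_N$ with
$\sum_{J\in\mathcal{J}_N}\lambda(J)\gtrsim\lambda(U_N)$. These cubes have
$\Theta(J)\ge1$. So by Lemma \ref{lower} there is a truncation $T_N$ of
$\mathbf{R}_\mu^\alpha$ with $\|T_N\one_J\|_{W^s(\mu)}^2\gtrsim\lambda(J)$ for
all $J\in\mathcal{J}_N$. By the parallelogram law we can choose signs so that
\begin{equation*}
b_N=\sum_{J\in\mathcal{J}_N}\pm\one_J
\qquad\text{satisfies}\qquad
\|T_Nb_N\|_{W^s(\mu)}^2\gtrsim\lambda(U_N).
\end{equation*}

Since $\Theta(U_N)=L^{-N\alpha}$, every terminal cube in $U_N$ has generation
at least $k_N=\lceil N\alpha/n\rceil$. Let $f_N$ be the sum of the indicators
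of the active cubes in $U_N$ of generations $1,\dots,k_N$. Then $f_N=k_N$ on
the terminal cubes in $U_N$, and \eqref{synthesis} and \eqref{visit} give
$\|f_N\|_{W^s(\mu)}^2\lesssim k_N\lambda(U_N)$.

Put $b=\sum_Nb_N$ and $\sigma_\pm=(2\pm b)\mu$. Both pairs $(\sigma_\pm,\mu)$
are of the form \eqref{pair}. Since
$f_N\sigma_+-f_N\sigma_-=2k_Nb_N\mu$, we have
\begin{equation*}
k_N\sqrt{\lambda(U_N)}\lesssim
\bigl(\fN_s(\sigma_+,\mu)+\fN_s(\sigma_-,\mu)\bigr)\sqrt{k_N\lambda(U_N)}.
\end{equation*}
Letting $N\to\infty$ shows that $\fN_s=\infty$ for at least one of the two
pairs. This completes the proof of Theorem \ref{counter}.\qed

\end{document}
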